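# Affine representability of equivariant vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heller, Krishna and Østvær proved that equivariant K-theory is representable in their equivariant motivic homotopy category. We prove that for diagonalizable groups the equivariant vector bundles themselves, in each rank and without stabilization, are represented by Grassmannians on smooth affine schemes. Over an algebraically closed field this fails for every other linear algebraic group. The main new tool is an étale version of Quillen's patching theorem.

## 1. Introduction

Let $\mathrm{Ho}^G(k)$ be the equivariant motivic homotopy category of [HKØ]. For a $G$-scheme $X$, let $\mathcal V_r(X)$ be the groupoid of equivariant vector bundles of rank $r$, and let $\mathrm{Vect}^G_r(X)$ be its set of isomorphism classes. The group acts trivially on $\mathbb A^n$ and on the algebraic simplices $\Delta^n$.

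### Previous results

The representability theorem of [HKØ, Theorem 1.1] says that equivariant K-theory of smooth $G$-schemes is representable when the base is regular and the resolution property holds. For tame groups, Hoyois [Ho] identified the representing object with the group completion of a disjoint union of Grassmannians; see also Kumar–Tripathi [KT] for finite groups. These results classify bundles only up to stable isomorphism.

For the trivial group, Morel [Mo], Schlichting [Sch] and Asok–Hoyois–Wendt [AHW] proved the unstable statement $\mathrm{Vect}_r(X)\cong[X,\mathrm{Gr}_r]$ for smooth affine $X$. It rests on Lindel's homotopy invariance theorem [L].

For diagonalizable groups, homotopy invariance was known for representations and affine toric schemes, by work of Masuda–Moser-Jauslin–Petrie [MMP] and Krishna–Ravi [KR] based on Gubeladze's theorem [Gu]. The equivariant version of Morel's theorem is left open in [KR, §1.1]. In [HKØ], bundles on equivariantly contractible smooth affine curves are shown to be trivial for cyclic groups, and the question is raised in higher dimensions.

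Homotopy invariance was known to fail over $\mathbb C$ for connected noncommutative reductive groups (Knop [Kn], following Schwarz) and for various nonabelian finite groups (Masuda–Petrie [MP]).

### New results

Let $M$ be a finitely generated abelian group and $G=\operatorname{Spec}k[M]$. Let $\mathcal U$ be the free $k$-module with basis $e_{\chi,i}$ of weight $\chi$, for $\chi\in M$ and $i\ge1$. Let $\mathrm{Gr}_r$ be the union of the Grassmannians of $r$-planes in the spans of finitely many basis vectors.

**Theorem A.** *Let $k$ be a Noetherian ring of finite dimension that is a filtered colimit of smooth algebras over a field or a Dedekind domain. Let $G=\operatorname{Spec}k[M]$, and let $X$ be any smooth affine $G$-scheme over $k$. For all $r,n\geq 0$:*

1. *The map $\mathrm{Vect}^G_r(X)\to\mathrm{Vect}^G_r(X\times\mathbb A^n)$ is bijective.*
2. *The equivariant motivic mapping space from $X$ to $\mathrm{Gr}_r$ is $|\mathcal V_r(X\times\Delta^\bullet)|$. In particular, there is a natural bijection*
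$$[X,\mathrm{Gr}_r]_{\mathrm{Ho}^G(k)}\cong \mathrm{Vect}^G_r(X).$$

The ring $k$ may be any field or Dedekind domain, and $G$ need not be smooth. The theorem solves the problem of Krishna and Ravi. By naturality it also answers the question of [HKØ] in every dimension.

**Corollary B.** *For $k$ and $G$ as above, an equivariant motivic equivalence of smooth affine $G$-schemes induces a bijection on $\mathrm{Vect}^G_r$. If $X$ is smooth, affine and equivariantly $\mathbb A^1$-contractible, then every equivariant bundle of rank $r$ on $X$ is pulled back from $\operatorname{Spec}k$.*

Theorem A has a stronger conclusion than the theorem of [HKØ], but applies to fewer groups. That restriction is necessary.

**Theorem C.** *Let $G$ be a smooth affine algebraic group, not necessarily connected, over an algebraically closed field $k$. The following are equivalent.*

1. *$G$ is diagonalizable.*
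2. *For every $r$, the functor $\mathrm{Vect}^G_r$ on smooth affine $G$-schemes is represented by an object of $\mathrm{Ho}^G(k)$.*
3. *For every $r$, this functor is $\mathbb A^1$-invariant.*

Affineness is necessary already for $G=1$ [AHW, §1]. Theorem A over all regular bases would include the Bass–Quillen conjecture, which we do not address.

Lindel's method compares $X$ with a representation by an étale map that preserves a given residue field. Equivariantly, such a map need not exist, for instance at the generic point of a nonrational component of $X^G$. The next theorem allows us to enlarge residue fields. Quillen [Q] proved it for Zariski covers in the ungraded case. To my knowledge the étale version is new even for $M=0$.

**Theorem D (étale patching).** *Let $A$ be a commutative Noetherian $M$-graded ring. Let $P$ be a finitely generated graded projective $A[t]$-module, where $\deg t=0$. If $P$ is extended from $A$ étale-locally on $\operatorname{Spec}A_0$, then $P$ is extended from $A$.*

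## 2. Graded rings

Affine $G$-schemes are the spectra of commutative $M$-graded rings $A$. Equivariant vector bundles correspond to finitely generated graded projective modules, which we call *bundles over $A$*. Maps preserve degrees, and *free* means having a homogeneous basis. Every bundle is a direct summand of a free one. The variables $t,u,z$ have degree $0$. For a prime $\mathfrak p\subset A_0$, put $A_{\mathfrak p}=A\otimes_{A_0}(A_0)_{\mathfrak p}$.

We use three standard facts.

**(G1) Finiteness.** If $A$ is Noetherian, then so is $A_0$, and each $A_\chi$ is a finite $A_0$-module. If $A$ is of finite type over a Noetherian ring placed in degree $0$, then so is $A_0$.

**(G2) Nakayama's lemma.** If $A_0$ is local, then $A$ has a unique maximal graded ideal $\mathfrak m$, and $\mathfrak m_0$ is the maximal ideal of $A_0$. Homogeneous elements outside $\mathfrak m$ are units, so graded $A/\mathfrak m$-modules are free. A finitely generated graded module $N$ with $N=\mathfrak mN$ is zero. Hence all bundles over $A$ are free.

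**(G3) Gluing.** Let $A\to A'$ be flat and graded, and let $f\in A_0$ satisfy $A/f\cong A'/f$. Bundles over $A_f$ and $A'$, with an isomorphism over $A'_f$, glue to a bundle over $A$. Indeed, the glued module of [SP, Tag 05ES] is a fibre product, so it is graded. It is finite projective by faithfully flat descent.

We also need a form of Luna's fundamental lemma.

**Lemma 2.1.** *Let $A\to B$ be an étale map of graded algebras of finite type over a Noetherian ring. Let $\mathfrak q\subset B_0$ lie over $\mathfrak p\subset A_0$. Let $\mathfrak m\subset A_{\mathfrak p}$ and $\mathfrak n\subset B_{\mathfrak q}$ be the maximal graded ideals, and suppose that the map induces an isomorphism $A_{\mathfrak p}/\mathfrak m\cong B_{\mathfrak q}/\mathfrak n$. Then $A_0\to B_0$ is étale at $\mathfrak q$ with trivial residue extension, and $B_{\mathfrak q}=A\otimes_{A_0}(B_0)_{\mathfrak q}$.*

*Proof.* Write $A,B$ for the localizations. Since the map is unramified and $B/\mathfrak n=A/\mathfrak m$, we have $\mathfrak n=\mathfrak n^2+\mathfrak mB$. So $\mathfrak n=\mathfrak mB$ by (G2). Flatness then gives $A/\mathfrak m^j\cong B/\mathfrak n^j$ for all $j$.

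The filtration $(\mathfrak m^j)_\chi$ defines the $\mathfrak m_0$-adic topology on $A_\chi$. To see this, note that in $A/\mathfrak m_0^iA$ the powers of $\mathfrak m$ have zero intersection, by Artin–Rees and (G2). The degree $\chi$ part of this ring has finite length. Hence $(\mathfrak m^j)_\chi\subset\mathfrak m_0^iA_\chi$ for large $j$. The other containment is clear, and the same argument applies to $B$.

Thus $A_\chi\to B_\chi$ induces an isomorphism of completions. For $\chi=0$ this gives the first assertion. The map $A_\chi\otimes_{A_0}B_0\to B_\chi$ of finite $B_0$-modules is then an isomorphism after completion, hence an isomorphism. ∎

## 3. Étale patching

Let $A$ be a Noetherian graded ring, let $R=A_0$, and let $P$ be a bundle over $A[t]$. Write $P(b)$ for its base change along $t\mapsto b$. We will compare substitutions in $P$ by placing them in a family over $\mathbb P^1$. Comparing sections of $\mathbb P^1$ after gluing along a divisor is a familiar device in work on the Grothendieck–Serre conjecture; see [Č, GS].

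Write $P$ as the image of an idempotent $e(t)\in\Gamma[t]$, where $\Gamma$ is the algebra of degree $0$ endomorphisms of a free bundle over $A$. By (G1), $\Gamma$ is finite over $R$. For an $R$-algebra $C$, put $\Gamma_C=\Gamma\otimes_RC$ and $P_C=P\otimes_RC$. Recall that idempotents of the form $\alpha\beta$ and $\beta\alpha$ have isomorphic images.

Following Quillen, define
$$I(P)=\{c\in R: P(u+ct)\cong P(u)\text{ over }A[u,t]\}.$$
The substitutions $u\mapsto u+c't$ and $t\mapsto c't$ show that $I(P)$ is an ideal. Setting $u=0$ shows that $P$ is extended if $I(P)=R$.

Suppose $P_C$ is extended. Choose inverse isomorphisms $\theta(t),\theta'(t)$ from $P_C(0)$ to $P_C(t)$ and back. Then $\alpha=\theta(u+t)\theta'(u)$ and $\beta=\theta(u)\theta'(u+t)$ are elements of $\Gamma_C[u,t]$ satisfying
$$\alpha\beta=e(u+t),\qquad \beta\alpha=e(u),\qquad \alpha|_{t=0}=\beta|_{t=0}=e(u).\tag{1}$$

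**Lemma 3.1 (Quillen's dilation).** *Let $C$ be an $R$-algebra and $g\in C$. Suppose $\alpha,\beta\in\Gamma_{C_g}[u,t]$ satisfy (1) and have $t$-degree at most $d$. Then for some $N$ there are $\alpha',\beta'\in\Gamma_C[u,t]$, of $t$-degree at most $d$, with $\alpha'\beta'=e(u+g^Nt)$ and $\beta'\alpha'=e(u)$.*

*Proof.* After a substitution $t\mapsto g^{N_1}t$, both elements lift to $\Gamma_C[u,t]$ with constant term $e(u)$ and the same degree bound. The errors in the two equations are divisible by $t$ and killed by a power of $g$. A further substitution $t\mapsto g^{N_2}t$ removes them. ∎

Taking $C=R$ gives *Zariski patching*: $P$ is extended if $P_{\mathfrak p}$ is extended for every prime $\mathfrak p$ of $R$. Indeed, $P$ is then extended over some $R_g$ with $g\notin\mathfrak p$, so $I(P)\not\subset\mathfrak p$.

Next we need the graded form of the theorem of Horrocks and Quillen.

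**Lemma 3.2.** *Let $Q$ be a graded vector bundle on $\mathbb P^1_A$, with coordinate $z$ of degree $0$. Then $Q|_{z=c}\cong Q|_{z=\infty}$ for every $c\in R$.*

*Proof.* It suffices to show that $Q$ is extended on each standard affine chart, since both charts contain $z=1$. By Zariski patching we may assume that $R$ is local, with residue field $K$. We show by induction on the rank that $Q$ is free on each chart.

Put $\bar A=A/\mathfrak m$ and $\bar Q=Q/\mathfrak mQ$. Let $L=\{\chi:\bar A_\chi\ne0\}$, a subgroup of $M$. Each $\bar Q_\chi$ is a vector bundle on $\mathbb P^1_K$, and
$$\bar Q=\bigoplus_{\chi}\bar A\otimes_K\bar Q_\chi,$$
where $\chi$ runs over representatives of $M/L$ and only finitely many terms are nonzero. Each $\bar Q_\chi$ is a sum of line bundles. After twisting $Q$, we may assume that all of these line bundles have degree $\ge0$ and that one is trivial. Let $\bar s$ generate the trivial one. It is a homogeneous, nowhere vanishing section of $\bar Q$.

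The sheaf $\mathfrak mQ/\mathfrak m^2Q=(\mathfrak m/\mathfrak m^2)\otimes_{\bar A}\bar Q$ is a sum of degree shifts of $\bar Q$, so its $H^1$ vanishes. Since $H^1$ is right exact on $\mathbb P^1$, this says that $H^1(\mathfrak mQ)\otimes_A\bar A=0$. By (G2), $H^1(\mathfrak mQ)=0$. Thus $\bar s$ lifts to a homogeneous section $s$ of $Q$.

The ideal $\mathcal J$ of the zero scheme of $s$ is graded, and $\mathcal J+\mathfrak m\mathcal O=\mathcal O$. In degree $0$ this gives $\mathcal J_0+\mathfrak m_0\mathcal O_{\mathbb P^1_R}=\mathcal O_{\mathbb P^1_R}$. Properness of $\mathbb P^1_R$ forces $\mathcal J_0=\mathcal O_{\mathbb P^1_R}$. So $s$ spans a line subbundle. On each chart the quotient is free by induction, and the extension splits. ∎

The next proposition is the key step. An étale trivialization lifts to every infinitesimal thickening without any increase in its degree in $t$. This lets us extend $P$ across the poles of a rational substitution.

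**Proposition 3.3.** *Let $h,g\in R[z]$, with $h$ monic of positive degree. Suppose that $D=(R[z]/h)_g$ is étale over $R$ and that $P_D$ is extended. Then for some $N$ the remainder $a$ of $g^N$ modulo $h$ satisfies*
$$a(c)\in I(P)\quad\text{for all }c\in R\text{ with }h(c)\in R^\times.$$

*Proof.* Choose $\alpha,\beta\in\Gamma_D[u,t]$ satisfying (1). Let $d$ bound the $t$-degrees of $\alpha$, $\beta$ and $e$. Put $m=6d+1$ and $C=R[z]/h^m$.

*Step 1: approximate isomorphisms.* Since $D$ is étale, the nilpotent thickening $C_g\to D$ has an $R$-algebra section. Apply it to $\alpha$ and $\beta$. Equations (1) persist, because $e$ has coefficients in $\Gamma$. Now apply Lemma 3.1 and lift the result coefficientwise to $\Sigma=\Gamma[z,u,t]$. We obtain $N$ and $\alpha',\beta'\in\Sigma$, of $t$-degree at most $d$, with
$$\alpha'\beta'\equiv e(u+g^Nt),\qquad\beta'\alpha'\equiv e(u)\pmod{h^m\Sigma}.$$
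The two errors have $t$-degree at most $2d$.

Write $g^N=a+hb$ with $\deg a<\deg h$. Substitute simultaneously $u\mapsto u-bt$ and $t\mapsto t/h$. This sends $u+g^Nt$ to $u+at/h$. Let $\alpha'',\beta''$ be the images of $\alpha',\beta'$, and put
$$e_1=e(u+at/h),\qquad e_2=e(u-bt).$$
Since $h$ is monic, $\Sigma$ embeds in $\Sigma[1/h]$. There we have
$$\alpha'',\beta'',e_1,e_2\in h^{-d}\Sigma,\qquad \alpha''\beta''-e_1,\ \ \beta''\alpha''-e_2\in h^{m-2d}\Sigma.$$

*Step 2: an exact isomorphism near $h=0$.* Put $x=e_1\alpha''e_2$ and $y=e_2\beta''e_1$. Modulo the additive subgroup $h^{m-6d}\Sigma=h\Sigma$,
$$xy=e_1\alpha''e_2\beta''e_1\equiv e_1\alpha''\beta''\alpha''\beta''e_1\equiv e_1.$$
In the same way $yx\equiv e_2$.

Let $\widehat B$ be the $h$-adic completion of $R[z,u,t]$. Since $\Gamma$ is finite over $R$, the ring $\Gamma_{\widehat B}$ is $h$-adically complete. The element $\varepsilon=e_1-xy$ lies in $h\Sigma$ and satisfies $\varepsilon=e_1\varepsilon e_1$. So $1-\varepsilon$ is a unit commuting with $e_1$, and $xy=(1-\varepsilon)e_1$ is an automorphism of $\operatorname{im}e_1$ over $A\otimes_R\widehat B[1/h]$. Likewise $yx$ is an automorphism of $\operatorname{im}e_2$. Therefore
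$$P(u+at/h)\cong P(u-bt)\quad\text{over }A\otimes_R\widehat B[1/h].$$

*Step 3: extension to $\mathbb P^1$.* The right side is defined over $A\otimes_R\widehat B$. By (G3), the bundle $P(u+at/h)$ extends from $A[u,t][z,1/h]$ to $A[u,t][z]$. Since $h$ is monic and $\deg a<\deg h$, the function $a/h$ is regular on $\mathbb P^1_R\setminus V(h)$ and vanishes at $\infty$. We thus obtain a graded vector bundle on $\mathbb P^1_{A[u,t]}$ that equals $P(u+at/h)$ away from $V(h)$.

Lemma 3.2, applied over $A[u,t]$, gives $P(u+a(c)h(c)^{-1}t)\cong P(u)$. Hence $a(c)\in I(P)$. ∎

**Proof of Theorem D.** By Zariski patching we may assume that $R$ is local, with residue field $K$. Étale maps are locally standard [SP, Tag 00UE]. So $P_D$ is extended for some étale $D=(R[z]/h)_g$ with $h$ monic and $D\otimes_RK\neq0$.

Take $a$ as in Proposition 3.3. Its image in $K[z]$ is nonzero, because $g$ is not nilpotent in $K[z]/h$. If $|K|\ge2\deg h$, there is $c\in R$ with $a(c)h(c)\in R^\times$. Then $I(P)=R$.

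Otherwise $K$ is finite. Choose a monic $h_1\in R[z]$ whose reduction is irreducible of degree $n\ge2$, with $|K|^n\ge2\deg h$. The ring $R_1=R[z]/h_1$ is local and étale over $R$. By the first case, $P_{R_1}$ is extended. Apply Proposition 3.3 to $h_1$, with $g=1$ and $c=0$. Here $h_1(0)$ is a unit and $a=1$, so $1\in I(P)$. ∎

## 4. Homotopy invariance

We use the following result on representations.

**Theorem 4.1** ([KR, Theorem 1.4(1)]; over $\mathbb C$, [MMP]). *Let $\Lambda$ be a principal ideal domain, and give the variables $x_1,\dots,x_n$ arbitrary degrees in $M$. Every bundle over $\Lambda[x_1,\dots,x_n]$ is extended from $\Lambda$, hence free.*

**Proof of Theorem A(1).** The zero section gives injectivity. For surjectivity it suffices to treat $n=1$. A smooth graded $k$-algebra $A$ and a bundle over $A[t]$ descend to one of the smooth algebras of which $k$ is the colimit. By Zariski patching, it is therefore enough to prove the following.

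> Let $\Lambda$ be a field or a discrete valuation ring, $A$ a smooth $M$-graded $\Lambda$-algebra, and $\mathfrak p\subset A_0$ a prime. Then every bundle $P$ over $A_{\mathfrak p}[t]$ is free.

By (G2), free and extended are equivalent here. Put $R=(A_0)_{\mathfrak p}$, with residue field $K$, and let $\mathfrak m\subset A_{\mathfrak p}$ be the maximal graded ideal. We use induction on $\dim R$, for all $M$ and $\Lambda$ at once. We may invert elements of $A_0\setminus\mathfrak p$ at will.

*Step 1: we may assume that $A_{\mathfrak p}/\mathfrak m=K$ and that there is a graded étale map $\Lambda[x_1,\dots,x_n]\to A$.*

Let $\pi:M'\to M$ be a surjection whose kernel $L$ is free. Put $\pi^*A=\bigoplus_{\chi\in M'}A_{\pi(\chi)}$. This ring has homogeneous units $v_i$ whose degrees form a basis of $L$, and $A=\pi^*A/(v_i-1)$. Conversely, every $M'$-graded ring with such units arises in this way. The functor $\pi^*$ and reduction modulo the $v_i-1$ are inverse equivalences on graded modules. They preserve degree $0$ parts and free modules, and commute with adjoining $t$.

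We have $\pi^*A\otimes_{\Lambda[L]}\Lambda[M']\cong A\otimes_\Lambda\Lambda[M']$. By faithfully flat descent, $\pi^*A$ is smooth over $\Lambda[L]$, hence over $\Lambda$. So we may first assume that $M$ is free.

Now let $L=\{\chi:(A_{\mathfrak p}/\mathfrak m)_\chi\neq0\}$. After localizing $A$, choose homogeneous units $v_1,\dots,v_s$ whose degrees form a basis of $L$. Then $A_{\mathfrak p}/\mathfrak m=K[v_1^{\pm1},\dots,v_s^{\pm1}]$. The derivations $\partial/\partial v_i$ of this ring show that the $dv_i$ are linearly independent in $\Omega_{A/\Lambda}\otimes_AA_{\mathfrak p}/\mathfrak m$. Complete them to a basis by elements $dx_1,\dots,dx_n$ with each $x_j$ homogeneous.

By (G2), after further localization these form a basis of $\Omega_{A/\Lambda}$. So $\Lambda[v^{\pm1},x]\to A$ is étale. Replace $A$ by the $M/L$-graded ring $A/(v_i-1)$. This completes Step 1 without changing $R$.

*Step 2: we may assume that $K$ is generated by the images $\bar x_j$ over the residue field $\kappa$ of $\Lambda$.*

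Localize $\Lambda$ so that $\Lambda\to R$ is local. By étaleness, $K/\kappa(\bar x_1,\dots,\bar x_n)$ is finite and separable. Renumber so that $\bar x_1,\dots,\bar x_l$ is a transcendence basis of $K/\kappa$. These elements are nonzero, so they have degree $0$. Replace $\Lambda$ by the localization of $\Lambda[x_1,\dots,x_l]$ at the contraction of $\mathfrak p$, and localize $A$ accordingly. The new $\Lambda$ is again a field or a discrete valuation ring, $A_{\mathfrak p}$ is unchanged, and $K/\kappa$ is now finite.

Let $\kappa_1$ be the separable closure of $\kappa$ in $K$. Let $\Lambda_1$ be a finite étale local $\Lambda$-algebra with residue field $\kappa_1$. The kernel $\mathfrak p_1$ of $A_0\otimes_\Lambda\Lambda_1\to K$ has the same height as $\mathfrak p$. By Theorem D applied to $A_{\mathfrak p}$, it suffices to treat $(A\otimes_\Lambda\Lambda_1,\mathfrak p_1)$ over $\Lambda_1$. We may therefore assume that $K/\kappa$ is purely inseparable. Since $K/\kappa(\bar x)$ is separable, $K=\kappa(\bar x)$.

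*Step 3: descent to the polynomial ring, following Lindel.*

Let $\mathfrak r\subset\Lambda[x]_0$ be the contraction of $\mathfrak p$, and put $B=\Lambda[x]_{\mathfrak r}$. The map $B\to A_{\mathfrak p}/\mathfrak m=K$ is surjective by Step 2, so its kernel is the maximal graded ideal. By Lemma 2.1, $A_{\mathfrak p}=B\otimes_{B_0}R$, and $R$ is a local ring of an étale $B_0$-algebra with the same residue field as $B_0$.

Thus $R$ is a localization of $B_0[z]/h$, with $h'(z)\in R^\times$. After translating $z$, we may assume that $z$ lies in the maximal ideal of $R$. Then $f=h(0)$ is a nonunit and $h'(0)$ is a unit. Modulo $f$, the polynomial $h$ is $z$ times a polynomial with invertible constant term. Hence $B_0/f\cong R/f$, and so $B/f\cong A_{\mathfrak p}/f$.

All local rings of $R_f$ have dimension less than $\dim R$. By induction and Zariski patching, $P_f$ is extended; this is vacuous if $\dim R=0$. Since $P(0)$ is free, $P_f$ is free. By (G3), we can glue $P$ to a free bundle over $B_f[t]$. So $P$ is the base change of a bundle $Q$ over $B[t]$.

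*Step 4: clearing denominators, following Roitman [R].*

Write $Q$ as the image of an idempotent matrix $e(t)$ of degree $0$. By (G2), we may choose the homogeneous basis so that $e(0)$ is diagonal with entries $0$ and $1$. For a suitable $w\in\Lambda[x]_0\setminus\mathfrak r$, the idempotent $e(wt)$ has entries in the subring $\Lambda[x,t]$ of $B[t]$. By Theorem 4.1, its image is free. Since $t\mapsto wt$ is an automorphism of $B[t]$, the bundle $Q$ is free, and so is $P$. ∎

This gives a common generalization of Lindel's theorem and of homotopy invariance for affine toric varieties.

**Corollary 4.2.** *Let $Y$ be an affine variety over a field that is étale-locally smooth over normal affine toric varieties. Then every vector bundle on $Y\times\mathbb A^n$ is pulled back from $Y$.*

*Proof.* We may take $n=1$. A normal affine toric variety is $\operatorname{Spec}A_0$ for a smooth graded algebra $A$, by Cox's quotient construction. By Theorem D with $M=0$, we may assume that $Y$ is smooth over $\operatorname{Spec}A_0$. Then $A\otimes_{A_0}\mathcal O(Y)$ is smooth and has degree $0$ part $\mathcal O(Y)$. Pull the bundle back to this ring, apply Theorem A(1), and take degree $0$ parts. ∎

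## 5. Representability

Let $k$ and $G$ be as in Theorem A. Let $\mathcal C$ be the category of smooth separated $G$-schemes of finite type over $k$, and let $\mathcal A\subset\mathcal C$ consist of the affine ones. Presheaves take values in spaces.

A *distinguished square* over $X$ is given by an invariant open $U\subset X$ and an equivariant étale map $Y\to X$ in $\mathcal C$ that is an isomorphism over $(X\setminus U)_{\rm red}$. The motivic category of [HKØ] is the localization of presheaves on $\mathcal C$ at the maps
$$U\sqcup_{U\times_XY}Y\to X,\qquad \emptyset\to h_\emptyset,\qquad X\times\mathbb A^1\to X.\tag{2}$$
Here $h_\emptyset$ is represented by the empty scheme.

We recall two nonequivariant results. Let $F$ be a presheaf on smooth affine schemes over an affine scheme. It satisfies *affine Nisnevich excision* if $F(\emptyset)\simeq*$ and $F$ gives a homotopy cartesian square on the rings $C,C_f,C',C'_f$ whenever $C\to C'$ is étale and $C/f\cong C'/f$. Put $\operatorname{Sing}F=|F(-\times\Delta^\bullet)|$.

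- **(N1)** Affine Nisnevich excision implies Čech descent for Nisnevich covers of affine schemes by affine schemes [AHW, Proposition 2.3.2 and §3.2].
- **(N2)** If $F$ satisfies affine Nisnevich excision and $\pi_0F$ is $\mathbb A^1$-invariant, then $\operatorname{Sing}F$ satisfies affine Nisnevich excision [AHW, §4.2].

For $X\in\mathcal A$, put $X_0=\operatorname{Spec}\mathcal O(X)_0$. The families $\{X\times_{X_0}T_i\to X\}$, where $\{T_i\to X_0\}$ is a finite Nisnevich cover by affine schemes, form a pretopology $\tau$ on $\mathcal A$. Call a presheaf on $\mathcal A$ *local* if it is an $\mathbb A^1$-invariant $\tau$-sheaf. A *local equivalence* is a map inverted by the corresponding localization.

For a presheaf $F$ on $\mathcal A$, put $F_X(T)=F(X\times_{X_0}T)$ for $T$ smooth and affine over $X_0$. By (N1), $F$ is a $\tau$-sheaf if every $F_X$ satisfies affine Nisnevich excision.

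**Lemma 5.1.** *Let $(U,Y)$ define a distinguished square over $X=\operatorname{Spec}A\in\mathcal A$. Then $X$ has a $\tau$-cover each member of which lifts equivariantly to $U$ or to $Y$.*

*Proof.* In an affine $G$-scheme, the complement $Z$ of an invariant open subset is defined by a graded ideal, namely the ideal of the schematic image of $G\times Z$. Write $X\setminus U=V(I)$ with $I$ graded. The map $Y\to X$ is an isomorphism over $V(I)$, since it is étale and is an isomorphism over the reduction.

Fix a prime $\mathfrak p\subset A_0$. If $I_0\not\subset\mathfrak p$, then the preimage of a Zariski neighbourhood of $\mathfrak p$ lies in $U$. Otherwise $IA_{\mathfrak p}\subset\mathfrak m$, and we get an equivariant $X$-morphism $\operatorname{Spec}(A_{\mathfrak p}/\mathfrak m)\to Y$.

By Zariski's main theorem, $Y$ is quasi-affine, so it is an invariant open subset of $\operatorname{Spec}\mathcal O(Y)$. Hence it is covered by affine opens $Y_b$ with $b$ homogeneous. Some such $b$ has nonzero, hence invertible, image in $A_{\mathfrak p}/\mathfrak m$. With $B=\mathcal O(Y_b)$, we obtain a graded $A$-algebra map $B\to A_{\mathfrak p}/\mathfrak m$. Let $\mathfrak q$ be its kernel on $B_0$.

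By Lemma 2.1, $A_0\to B_0$ is étale at $\mathfrak q$ with trivial residue extension, and $B_{\mathfrak q}=A\otimes_{A_0}(B_0)_{\mathfrak q}$. By finite presentation, $B\to B_{\mathfrak q}$ factors through a graded $A$-algebra map $B\to A\otimes_{A_0}(B_0)_c$, where $c\notin\mathfrak q$ and $(B_0)_c$ is étale over $A_0$.

So the required lift exists over a Nisnevich neighbourhood of each point of $X_0$. Since $X_0$ is Noetherian, finitely many of these neighbourhoods form a Nisnevich cover. ∎

**Lemma 5.2.** *Restriction from $\mathcal C$ to $\mathcal A$ takes motivically local presheaves to local presheaves, and motivic equivalences to local equivalences.*

*Proof.* Affine Nisnevich squares over $X_0$ pull back to distinguished squares. With (N1), this proves the first claim.

Restriction preserves colimits, so for the second claim it suffices to treat the maps (2). The last two are immediate. For the first, put $W=U\times_XY$. Since $W\to Y$ is a monomorphism, the homotopy pushout $\Pi=U\sqcup_WY$ is a presheaf of sets. It suffices to show that on $\mathcal A$ the map $\Pi\to X$ is $\tau$-locally surjective and injective.

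Local surjectivity is Lemma 5.1, applied after base change to any $T\in\mathcal A$ over $X$.

For local injectivity, take two sections of $\Pi$ over $T$ with the same image in $X(T)$. If one comes from $U(T)$, they are equal. Otherwise they define a map $T\to Y\times_XY$. The target is the union of two invariant opens, the diagonal and $W\times_UW$. By Lemma 5.1, $\tau$-locally the map lands in one of them. In either case the two sections agree in $\Pi$. ∎

**Proof of Theorem A(2).** By Lemma 5.2, the restriction to $\mathcal A$ of the motivic localization of $\mathrm{Gr}_r$ is the localization of $\mathrm{Gr}_r|_{\mathcal A}$. On $\mathcal A$, consider
$$\mathrm{Gr}_r\longrightarrow\mathcal V_r\longrightarrow\operatorname{Sing}\mathcal V_r,$$
where the first map classifies the tautological bundle. We show that both maps are $\mathbb A^1$-equivalences and that the last presheaf is local.

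For any $F$, the map $F\to\operatorname{Sing}F$ is an $\mathbb A^1$-equivalence to an $\mathbb A^1$-invariant presheaf. Each $(\mathcal V_r)_X$ satisfies affine Nisnevich excision by (G3), and its $\pi_0$ is $\mathbb A^1$-invariant by Theorem A(1). By (N2) and (N1), $\operatorname{Sing}\mathcal V_r$ is local.

Colimits of presheaves are stable under base change. So it suffices to check the first map after base change along each $T\to\mathcal V_r$, given by a bundle $E$ on $T\in\mathcal A$. This base change is the presheaf $\operatorname{Emb}(E)$ over $T$ of equivariant, fibrewise injective maps $j:E\to\mathcal O\otimes\mathcal U$.

Since $E$ is a summand of a free bundle, there is a section $j_0$, involving only basis vectors $e_{\chi,i}$ with $i\le N$ for some $N\geq1$. Let $s(e_{\chi,i})=e_{\chi,i+N}$. The two homotopies
$$(1-t)j+t\,sj,\qquad(1-t)sj+t\,j_0$$
consist of fibrewise injective maps. For the first, $(1-t)+ts$ is injective on $\mathcal U$ over any field and for any value of $t$. For the second, $sj$ and $j_0$ land in complementary summands. Hence $\operatorname{Emb}(E)\to T$ is an $\mathbb A^1$-homotopy equivalence.

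The mapping space is therefore $|\mathcal V_r(X\times\Delta^\bullet)|$. By Theorem A(1), its set of components is $\mathrm{Vect}^G_r(X)$. ∎

## 6. The converse

Let $k$ be algebraically closed. A bundle on a representation is *trivial* if it is pulled back from the point.

**Proposition 6.1.** *Let $H$ be a nonabelian finite group of order invertible in $k$, with an abelian normal subgroup $N$ of prime index $q$. Then some representation $V$ of $H$ carries a nontrivial equivariant vector bundle.*

The first case below uses kernels of the kind introduced by Masuda and Petrie [MP]. The second uses a noncommutative unimodular row, in the manner of [OS, St].

*Proof.* Choose $\sigma\in H\setminus N$. Since $N$ is not central, $\sigma$ moves some character of $N$. Inducing this character gives an irreducible representation $W=\bigoplus_{i\in\mathbb Z/q}W_i$. Here $W_i=ke_i$, we have $\sigma W_i=W_{i+1}$, and the $N$-weights $\omega_i$ of the $W_i$ are distinct.

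Write characters additively. Let $\Omega=\{\omega_i\}$, and let $D$ be the group generated by the differences $\omega_i-\omega_{i+1}$. Then $\Omega\subset\omega_0+D$. For a representation $U$, write $\underline U$ for the trivial bundle on $V$ with fibre $U$.

**Case 1: $\Omega\ne\omega_0+D$.** Take
$$V=\bigoplus_i\operatorname{Hom}(W_i,W_{i+1})\subset\operatorname{End}W.$$
The tautological equivariant endomorphism $\ell$ of $\underline W$ is given by $\ell e_i=x_ie_{i+1}$, where the $x_i$ are coordinates on $V$. The coordinate $x_i$ has $N$-weight $\omega_i-\omega_{i+1}$. Also $\ell^q$ is multiplication by the invariant $f=\prod_i x_i$.

Choose $\chi\in(\omega_0+D)\setminus\Omega$. Since $D$ is finite, there are monomials $m_i$ of weight $\omega_i-\chi$. They all divide some power $f^j$ with $j\geq1$. Let $F_0$ be the $N$-module with a basis $(w_i)_{i\in\mathbb Z/q}$ of weight $\chi$. The maps
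$$e_i\mapsto m_iw_i,\qquad w_i\mapsto(f^j/m_i)e_i$$
are $N$-equivariant, with composite $f^j$. Put $F=\operatorname{Ind}_N^HF_0$. The adjoint $H$-equivariant maps $\underline W\to\underline F\to\underline W$ have composite $qf^j$. So $\ell^{qj}$ factors through an $H$-map $\varphi:\underline F\to\underline W$. It follows that
$$(1-\ell,\varphi):\underline W\oplus\underline F\longrightarrow\underline W$$
is surjective. It splits equivariantly, and its kernel $E$ is a bundle with fibre $F$ at the origin.

Suppose that $E$ is trivial. Then $\underline W\oplus\underline F$ has an automorphism $\gamma$ with first row $(1-\ell,\varphi)$. We contradict this using a determinant.

Let $k[\epsilon]$ be the ring of dual numbers. The trace pairing identifies $V^*$ with $\bigoplus_i\operatorname{Hom}(W_{i+1},W_i)$. Make $\mathcal N=W\otimes k[\epsilon]$ an equivariant $k[V]$-module by letting $V^*$ act as $\epsilon$ times these endomorphisms. Thus $x_ie_{i+1}=\epsilon e_i$, and all products of two coordinates act as zero.

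Consider the contravariant functor $\Theta=\operatorname{Hom}_{k[V]}(-,\mathcal N)^H$. It satisfies $\Theta(\underline U)=\operatorname{Hom}_H(U,W)\otimes k[\epsilon]$. Every bundle is a summand of a trivial one, so $\Theta$ is an exact functor from bundles to finite projective $k[\epsilon]$-modules. It induces a homomorphism
$$K_1^H(V)\longrightarrow k[\epsilon]^\times,\qquad[\gamma]\longmapsto\det\Theta(\gamma).$$
By homotopy invariance [T, Theorems 4.1 and 5.7], $K_1^H(k)\cong K_1^H(V)$. So this homomorphism takes values in $k^\times$.

On the other hand, $F$ has no $N$-weight in $\Omega$, because $\Omega$ is $H$-stable. Thus $\Theta(\underline F)=0$. We also have $\Theta(\underline W)=k[\epsilon]$ and $\Theta(\ell)=\epsilon$. Hence $\det\Theta(\gamma)=1-\epsilon$, a contradiction.

**Case 2: $\Omega=\omega_0+D$.** Then $D$ has order $q$. The element $\sigma$ acts on $D$ with order dividing both $q$ and $q-1$, hence trivially. So $\omega_{i+1}-\omega_i$ is independent of $i$.

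Let $\zeta$ be a primitive $q$th root of unity. Let $Z$ act on $W_i$ by $\zeta^i$, and let $S$ be the action of $\sigma$. Then $ZS=\zeta SZ$, the operator $S^q$ is scalar, and $Z,S$ generate the image of $H$ in $\mathrm{PGL}(W)$. The operators $Z^iS^j$ with $0\le i,j<q$ form a basis of $\operatorname{End}W$, on which $H$ acts by distinct characters.

Take $V=kZ\oplus kS\subset\operatorname{End}W$. Let $a,b$ be the endomorphisms of $\underline W$ whose values at the point $xZ+yS$ are $xZ$ and $yS$. The ring $\Gamma$ of equivariant endomorphisms of $\underline W$ has basis $a^ib^j$ for $i,j\geq0$, with $ab=\zeta ba$. It is a domain in which the degrees in $a$ and in $b$ are additive. The identity
$$(1+a)(\zeta+b)-(1+b)(1+\zeta a)=\zeta-1$$
shows that $(1+a,1+b):\underline W^2\to\underline W$ is split surjective. Its kernel $E$ has fibre $W$ at the origin.

Suppose that $E$ is trivial. Then the right $\Gamma$-module
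$$J=\{(v,w)\in\Gamma^2:(1+a)v+(1+b)w=0\}$$
has a single generator $(v,w)$. The central element $1-(-a)^q$ equals $(1+a)c(a)$ for a polynomial $c$. So $J$ contains $\bigl(c(a)(1+b),\,(-a)^q-1\bigr)$. Comparing degrees in $b$ gives $w\in k[a]$. Symmetrically, $v\in k[b]$.

Now set $a=0$, and then separately $b=0$, in the equation $(1+a)v=-(1+b)w$. This gives $(v,w)=\lambda(1+b,-1-a)$ with $\lambda\in k^\times$. Hence $1+a$ and $1+b$ commute, a contradiction. ∎

**Proof of Theorem C.** Theorem A gives (1)⇒(2), and (2)⇒(3) is immediate. Suppose that $G$ is not diagonalizable. We construct a smooth affine $G$-scheme $X$ and a bundle on $X\times\mathbb A^1$ whose restrictions at $0$ and $1$ are not isomorphic.

If $G$ is not linearly reductive, take a nonzero class $\xi\in\operatorname{Ext}^1_G(W'',W')$ of finite-dimensional representations. The extension $t\xi$ over $\mathbb A^1$ has fibre $W'\oplus W''$ at $0$ and a nonsplit extension at $1$. The dimension of $\operatorname{Hom}_G(W'',-)$ distinguishes them. So $X=\operatorname{Spec}k$ works.

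Now suppose that $G$ is linearly reductive. Then $G$ is noncommutative and $G^0$ is reductive. Let $T$ be a maximal torus and $L=N_G(T)$. The group $L$ is noncommutative: either $G^0=T$ and $L=G$, or the Weyl group of $G^0$ acts nontrivially on $T$.

The group $\Phi=L(k)/T(k)$ is finite, say of order $n$. The class of $L(k)$ in $H^2(\Phi,T(k))$ is killed by $n$. Since $T(k)$ is divisible, this class comes from $H^2(\Phi,T(k)[n])$. So some finite subgroup $\Phi'\subset L(k)$ surjects onto $\Phi$. The finite groups $T(k)[m!]\cdot\Phi'$ form an increasing sequence with dense union in $L$, so one of them is nonabelian.

Let $H$ be a minimal nonabelian subgroup of this finite group. A finite group whose proper subgroups are all abelian is solvable [MM]. So $H$ has a normal subgroup of prime index, which is abelian by minimality.

There is a representation $V$ of $H$ and an $H$-bundle on $V\times\mathbb A^1$ with nonisomorphic restrictions at $0$ and $1$. If $\operatorname{char}k$ divides $|H|$, take $V=0$ and use the extension above. Otherwise, pull back the bundle of Proposition 6.1 along $(v,t)\mapsto tv$.

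Finally put $X=(G\times V)/H$. It is smooth and affine, because the finite group $H$ acts freely. The $G$-bundles on $X\times\mathbb A^1$ are the same as the $H$-bundles on $V\times\mathbb A^1$, compatibly with restriction to $0$ and $1$. So (3) fails. ∎

**Remark 6.2.** In Theorem A, "diagonalizable" cannot be weakened to "of multiplicative type". Let $\mathbb Z/4=\langle\sigma\rangle$ act on the $\mathbb R$-scheme $X=\operatorname{Spec}\mathbb C$ through complex conjugation. The bundles on $X\times\mathbb A^2$ with $\sigma^2=-1$ are the finitely generated projective modules over $\mathbb H[x,y]$, where $\mathbb H$ is the algebra of quaternions. Some of these are not free [OS], hence not extended.
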